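\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\code}{code}

\title[Universal targets of optimal order]{Universal targets of optimal order for edge-colored and oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all $k$-edge-colored graphs of acyclic chromatic number at most $r$ and density at most $D$ admit homomorphisms to a single target on $O((D+1)^{16}r^2k^D)$ vertices. The implied constant is absolute, and $D$ is any nonnegative real number. This proves the conjecture of Gu\'spiel and Gutowski that smallest universal targets have order $\Theta(k^D)$, previously known for rational $D$. It also replaces their factor $r^{O(D)}$ by a fixed polynomial. The factor $r^2$ is optimal. The method further shows that graphs of maximum degree $\Delta$ have oriented chromatic number $O(\Delta^4 2^{\Delta/2})$. The previous bound was $O(\Delta^2 2^{\Delta})$, and the known lower bound is $2^{\Delta/2}$.
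\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A \emph{$k$-edge-colored graph} is a graph $G$ with a map $E(G)\to[k]$. A \emph{homomorphism} is a vertex map that sends each edge to an edge of the same color. For a nonempty class $\cF$ of graphs, a \emph{universal target} is a $k$-edge-colored graph that receives a homomorphism from every $k$-edge-coloring of every graph in $\cF$. Let $\lambda_\cF(k)$ be the least order of such a target. We always assume $k\ge2$.

The \emph{density} $D(G)$ is the maximum of $|E(G')|/|V(G')|$ over nonempty subgraphs $G'$, and $D(\cF)=\sup_{G\in\cF}D(G)$. An \emph{acyclic coloring} is a proper vertex coloring with no two-colored cycle. Let $\cF_{r,D}$ be the class of graphs that have an acyclic $r$-coloring and density at most $D$.

We also consider the \emph{mixed graphs} of Ne\v set\v ril and Raspaud~\cite{NR}. In these, each edge is either undirected with one of $k_1$ colors or directed with one of $k_2$ colors, and homomorphisms preserve colors and directions. Here we put $k=k_1+2k_2$. Oriented graphs are the case $(k_1,k_2)=(0,1)$. The \emph{oriented chromatic number} of an oriented graph is the least order of an oriented graph to which it has a homomorphism.

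\subsection*{Previous results}
Alon and Marshall~\cite{AM} proved $\lambda_\cF(k)\le rk^{r-1}$ when all graphs in $\cF$ are acyclically $r$-colorable. Gu\'spiel and Gutowski~\cite{GG} showed that $\lambda_\cF(k)$ is finite only if such an $r$ exists. Their main theorem is the upper bound in
\begin{equation}\label{eq:GG}
 k^{D(\cF)}\le \lambda_\cF(k)\le 8dr^4\binom{8dr^4}{d}k^{d},
 \qquad d=\lceil D(\cF)\rceil\ge1 .
\end{equation}
The lower bound holds because different edge-colorings of a subgraph need different vertex maps; this argument applies to mixed graphs too. They conjectured that $\lambda_\cF(k)=\Theta(k^{D(\cF)})$. They also raised the problems of improving the constant in \eqref{eq:GG} and of treating mixed graphs. Gu\'spiel~\cite{Gu} later proved the conjecture when $D(\cF)$ is rational. To our knowledge, the irrational case has remained open.

Kostochka, Sopena and Zhu~\cite{KSZ} proved that the largest oriented chromatic number of a graph of maximum degree $\Delta$ lies between $2^{\Delta/2}$ and $2\Delta^22^\Delta$. The best previous upper bound is $(2\ln2+o(1))\Delta^22^\Delta$, due to Clow and Stacho~\cite{CS}; see \cite{Cl} for a recent account. For random $\Delta$-regular oriented graphs, Gunderson and Nir~\cite{GN} lowered the base of the exponential from $2$ to $\sqrt e$. For mixed graphs with $k$ fixed, Das, Nandi and Sen~\cite{DNS} proved bounds of the form $k^{\Delta/2}$ and $\Delta^{O(1)}k^\Delta$.

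\subsection*{New results}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all integers $r\ge1$ and $k\ge2$ and every real $D\ge0$,
\[
 \lambda_{\cF_{r,D}}(k)\le C\,d^{16}\,r^2\,k^{D},\qquad d=\max(1,\lceil D\rceil).
\]
The same bound holds for mixed graphs. In particular, $\lambda_\cF(k)=\Theta(k^{D(\cF)})$ for every class $\cF$ of bounded acyclic chromatic number.
\end{theorem}

The factors $r^2$ and $k^D$ are simultaneously best possible.

\begin{theorem}\label{thm:lower}
For all integers $d\ge2$, $r\ge2d$ and $k\ge2$, we have $\lambda_{\cF_{r,d}}(k)\ge r^2k^d/64$.
\end{theorem}

For bounded degree, we show that the counting lower bound is correct up to a polynomial in $\Delta$.

\begin{theorem}\label{thm:degree}
Let $\cB_\Delta$ be the class of graphs of maximum degree at most $\Delta$, where $\Delta\ge1$. With absolute implied constants,
\[
 \text{\rm(a)}\ \ \lambda_{\cB_\Delta}(k)=O\bigl(\Delta^{20}k^{\Delta/2}\bigr),
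 \qquad
 \text{\rm(b)}\ \ \lambda_{\cB_\Delta}(k)=O\bigl(\Delta^4(\log k)^3k^{\lceil\Delta/2\rceil}\bigr).
\]
The same bounds hold for mixed graphs. In particular, every oriented graph of maximum degree $\Delta$ has oriented chromatic number $O(\Delta^42^{\Delta/2})$.
\end{theorem}

We have not optimized $C$ or the exponents of $d$ and $\Delta$, and we claim no improvement in small cases such as planar graphs with $k=2$.

\subsection*{Outline}
We label the vertices so that the color of an edge can be read from the labels of its ends. A label has room for about $D$ edge colors. Outside a forest, each edge is charged wholly to one of its ends, while the edges of the forest are shared (Section~\ref{sec:prelim}).

Recording which edges are charged to a vertex would cost a factor exponential in $D$. We avoid this by making the labels solve an invertible linear system (Section~\ref{sec:linear}). That system needs short local names for edges, which cost the factor $r^2$ (Section~\ref{sec:ports}). Recording how a forest edge is shared would cost a factor of about $\log k$. We avoid this with an encoding of forests that wastes only a constant number of bits per vertex, apart from an index of size $O(d)$ (Section~\ref{sec:forest}).

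\section{Two standard reductions}\label{sec:prelim}

\begin{lemma}\label{lem:labels}
Let $L$ be a finite set with maps $\kappa:L\to\mathbb N$ and $f:L^2\to[k]$. Suppose that each $G\in\cF$ has a proper coloring $\phi$ with the following property. For every $c:E(G)\to[k]$ there is $h:V(G)\to L$ such that $\kappa\circ h=\phi$ and $f(h(u),h(v))=c(uv)$ for all adjacent $u,v$. Then $\cF$ has a universal target on $|L|$ vertices, both for $k$-edge-colored graphs and for mixed graphs with $k_1+2k_2=k$.
\end{lemma}

\begin{proof}
Edge-colored graphs are the case $k_2=0$. There are $k$ ways to join an ordered pair of vertices in a mixed graph; number them by $[k]$. For $x,y\in L$ with $\kappa(x)<\kappa(y)$, join $(x,y)$ in way $f(x,y)$. Given a mixed graph over $G$, and an edge $uv$ with $\phi(u)<\phi(v)$, let $c(uv)$ be the way in which $(u,v)$ is joined. The corresponding map $h$ is a homomorphism.
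\end{proof}

The decoding rule $f$ must not depend on $G$ or $c$. On pairs of labels that never occur on an edge, it may be defined arbitrarily.

\begin{lemma}\label{lem:split}
Let $D(G)\le D$. There are a spanning forest $T$ of $G$, an orientation of $G-E(T)$ with in-degrees $j_v$, and numbers $\sigma(e,v)\in(0,1)$ for $e\in E(T)$ and $v\in e$, such that
\begin{equation}\label{eq:shares}
 \sigma(e,u)+\sigma(e,v)=1\quad(e=uv\in E(T)),\qquad
 j_v+\sum_{e\in E(T),\,e\ni v}\sigma(e,v)\le D\quad(v\in V(T)).
\end{equation}
\end{lemma}

Here a spanning forest is any acyclic subgraph containing all the vertices.

\begin{proof}
Write $D(G)=a/t$ with integers $a\ge0$ and $t\ge1$. Take $t$ copies of each edge and $a$ copies of each vertex. A set $E'$ of edges covering a vertex set $V'$ satisfies $t|E'|\le a|V'|$. By Hall's theorem, the edge copies can be matched to distinct copies of their ends. This divides each edge into two nonnegative shares with sum $1$, so that every vertex receives a total of at most $D$.

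Among all such divisions, choose one with the fewest edges whose shares lie in $(0,1)$. These edges contain no cycle. Otherwise we could shift shares around the cycle, preserving all vertex totals, until some share became $0$. Let these edges form $T$, and orient every other edge towards the end with share $1$.
\end{proof}

Root each component of $T$. Since the shares in $T$ are positive, $j_v+1\le\lceil D\rceil$ whenever $v$ has a parent. In particular, orienting $T$ away from its roots gives an orientation of $G$ with in-degrees at most $\lceil D\rceil$.

\section{Encoding colors without recording the orientation}\label{sec:linear}

A \emph{port assignment} gives a number $p(v,u)\in[P]$, the \emph{port of $u$ at $v$}, to each ordered pair of adjacent vertices. This port is \emph{private} if no other neighbor of $v$ has the same port at $v$.

As in \cite{AM}, the color of an edge will combine one contribution from each end. The lists of matrices below are a variant of rank condensers; compare \cite{GR,FS}.

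\begin{lemma}\label{lem:linear}
Let $n\ge2$, $d\ge1$ and $1\le W\le P$ be integers. Put $R=\Z/n\Z$ and
\[
 \nu=1+\Bigl\lfloor(1+\log_2n)^2\,\ln\Bigl(\tbinom PW n^{dW}\Bigr)\Bigr\rfloor .
\]
For $0\le j\le d$ there is a set $\cA_j$ of at most $\nu$ matrices in $R^{P\times j}$ such that the following holds.

Let $G_0$ be an oriented graph with in-degrees $j_v\le d$ and a port assignment $p$. Suppose that at each vertex at most $W$ ports are used and all in-neighbors have private ports. Then one can choose $A_v\in\cA_{j_v}$ so that, for every $R$-module $\Gamma$ and every $c:E(G_0)\to\Gamma$, there are $x_v\in\Gamma^{j_v}$ with
\begin{equation}\label{eq:linear}
 c(uv)=(A_ux_u)_{p(u,v)}+(A_vx_v)_{p(v,u)}\qquad\text{for every edge }uv.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The sets $\cA_j$.} Let $\cA_0$ consist of the empty matrix. For $j\ge1$, call $B\in R^{j\times P}$ \emph{admissible} if it has a right inverse and at most $W$ nonzero columns. There are at most $\binom PWn^{dW}$ admissible matrices.

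If $B$ is admissible and $A\in R^{P\times j}$ is uniformly random, then $BA$ is uniform in $R^{j\times j}$. Let $p_1<\dots<p_\omega$ be the prime divisors of $n$. Then $BA$ is invertible with probability
\[
 \prod_{l=1}^\omega\prod_{i=1}^j(1-p_l^{-i})
 \ge\prod_{l=1}^\omega(1-p_l^{-1})^2
 \ge\frac1{(\omega+1)^2}\ge\frac1{(1+\log_2n)^2}=:\rho .
\]
Here we used $p_l\ge l+1$, and the estimate $\prod_{i\ge1}(1-x^i)\ge1-x-x^2\ge(1-x)^2$ for $0\le x\le\frac12$. Take $\nu$ independent random matrices. Since $\binom PWn^{dW}e^{-\rho\nu}<1$, there is an outcome $\cA_j$ such that
\begin{equation}\label{eq:cond}
 \text{for every admissible $B$, some $A\in\cA_j$ makes $BA$ invertible.}
\end{equation}

\emph{The choice of the $A_v$.} We may assume that $E=E(G_0)$ is nonempty. Let $I_v\in R^{E\times P}$ have a $1$ in row $uv$ and column $p(v,u)$ for each neighbor $u$ of $v$, and zeros elsewhere. The matrix $M$ of the system \eqref{eq:linear} has one block of columns $I_vA_v$ for each vertex $v$. It is square, because $\sum_vj_v=|E|$. It suffices to make $M$ invertible over $R$.

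At first, ignore the requirement $A_v\in\cA_{j_v}$. Let the columns of $A_v$ be the unit vectors indexed by the ports of the in-neighbors of $v$. These ports are private, so the columns of $I_vA_v$ are the unit vectors indexed by the edges entering $v$. Hence $M$ is a permutation matrix.

We now replace the matrices $A_v$ with $j_v\ge1$ one at a time, keeping $M$ invertible. To treat $v$, let $Y$ consist of the $j_v$ rows of the current $M^{-1}$ that belong to $v$, and put $B=YI_v$. Then $BA_v$ is the identity, and $B$ has at most $W$ nonzero columns. So $B$ is admissible. Choose $A\in\cA_{j_v}$ by \eqref{eq:cond}, and let $M'$ be obtained by replacing $A_v$ with $A$. The matrix $M^{-1}M'$ agrees with the identity outside the columns belonging to $v$, and its diagonal block at $v$ is $BA$. Thus $\det(M^{-1}M')=\det(BA)$ is a unit, and $M'$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(b)]
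Let $G\in\cB_\Delta$. Since $D(G)\le\Delta/2$, we can orient $G$ with in-degrees $j_v\le d=\lceil\Delta/2\rceil$. Greedily choose a coloring $\phi$ with $P=\Delta^2+1$ colors in which vertices at distance $1$ or $2$ get different colors. With $p(v,u)=\phi(u)$, all ports are private.

Apply Lemma~\ref{lem:linear} with $n=k$, $W=\Delta$ and $\Gamma=\Z/k\Z$. Then $\nu=O(\Delta^2(\log k)^3)$. Label $v$ by $(\phi(v),j_v,A_v,x_v)$. By \eqref{eq:linear}, the labels of two adjacent vertices determine the color of their edge. The number of possible labels is at most $P\nu\sum_{j\le d}k^j\le2P\nu k^d$. Lemma~\ref{lem:labels} completes the proof.
\end{proof}

\section{Private ports from an acyclic coloring}\label{sec:ports}

When degrees are unbounded, we cannot make all ports private. We can, however, do so for any $d$ prescribed neighbors of each vertex. Step~3 below uses a conflict graph in the manner of \cite{NO,GG}.

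\begin{lemma}\label{lem:ports}
Let $1\le d\le r$ be integers. There are a set $L_0=[r]\times L_0'$ of size $O(d^3r^2)$, an integer $P=O(d^4)$ and a map $\pi:L_0^2\to[P]$ with the following property.

Let $D(G)\le d$, let $\phi:V(G)\to[r]$ be an acyclic coloring, and let $S_v$ be a set of at most $d$ neighbors of $v$, for each vertex $v$. Then there is a map $\theta:V(G)\to L_0$ with first coordinate $\phi$ such that, under the assignment $p(v,u)=\pi(\theta(v),\theta(u))$, each $u\in S_v$ has a private port at $v$.
\end{lemma}

\begin{proof}
\emph{Step 1: a vertex order.} Given a linear order of $V(G)$, call two distinct vertices \emph{rivals} if they have the same $\phi$-color and a common neighbor later than both. We find an order in which each vertex has at most $4d$ earlier neighbors and at most $16dr$ earlier rivals.

For each pair of colors, root the components of the forest that they induce. Over all these forests, each vertex has at most $r-1$ parents.

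We build the order from the end. Let $X$ be the set of vertices not yet placed. We maintain that each placed vertex has at most $4d$ neighbors in $X$. Let $H$ be the graph on $X$ in which two vertices are adjacent if they have the same color and a common neighbor outside $X$. Suppose that $uw\in E(H)$, with common neighbor $x\notin X$. In the forest with colors $\phi(u)$ and $\phi(x)$, the vertex $x$ has at most one parent, so it is the parent of $u$ or of $w$. Thus each edge of $H$ is obtained by choosing a vertex of $X$, one of its parents $x\notin X$, and a neighbor of $x$ in $X$. Hence $|E(H)|\le4dr|X|$.

It follows that fewer than half of the vertices of $X$ have degree greater than $16dr$ in $H$. Since $D(G)\le d$, fewer than half have degree greater than $4d$ in $G[X]$. Choose a vertex of neither kind and place it after the rest of $X$. Its earlier rivals are exactly its neighbors in $H$. Repeating this gives the order. Write $N^-(v)$ for the set of earlier neighbors of $v$.

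\emph{Step 2: separating earlier neighbors.} Put $M=32dr$. We claim that there are maps
\[
 g_1,\dots,g_M:[r]\times[M]\to[128d^2]
\]
such that, for each nonempty set of at most $4d$ points, more than $M/2$ of the maps are injective on it. A random map fails on a given set with probability at most $\binom{4d}2/(128d^2)\le1/16$. So at least half of $M$ independent random maps fail with probability at most $2^M16^{-M/2}=2^{-M}$. There are at most $(rM)^{4d}$ sets, and $(rM)^{4d}<2^M$ because $rM\le32r^3<2^{8r}$. This proves the claim. Fix such maps; they depend only on $d$ and $r$.

We choose $a(v)\in[M]$ along the order. We require that $a(v)$ differs from $a(u)$ for every earlier rival $u$, and that $g_{a(v)}$ is injective on the set
\[
 \{(\phi(u),a(u)):u\in N^-(v)\}.
\]
More than $16dr$ values meet the second requirement, and the first excludes at most $16dr$, so a choice exists. Distinct members of $N^-(v)$ have different $\phi$-colors or are rivals. Therefore the values $g_{a(v)}(\phi(u),a(u))$, for $u\in N^-(v)$, are distinct.

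\emph{Step 3: the remaining pairs.} Form a graph $J$ on $V(G)$ as follows. For each vertex $w$ and each $v\in N^-(w)$, join $w$ to all of $(S_v\cup N^-(v))\setminus\{w\}$. Each $w$ creates at most $4d\cdot5d=20d^2$ edges, all incident with $w$. So $J$ is $40d^2$-degenerate and has a proper coloring $\psi$ with $41d^2$ colors. Put
\[
 \theta(v)=(\phi(v),a(v),\psi(v)),\qquad
 \pi\bigl((i,a,z),(i',a',z')\bigr)=\bigl(g_a(i',a'),z'\bigr).
\]
Then $|L_0|=r\cdot32dr\cdot41d^2$ and $P=128d^2\cdot41d^2$.

Let $u\in S_v$, and let $w\ne u$ be a neighbor of $v$. If $w>v$, then $w$ created the edge $wu$ of $J$. If $w<v<u$, then $u$ created it. In both cases $\psi(u)\ne\psi(w)$. Otherwise $u,w\in N^-(v)$, and Step~2 applies. In all cases $p(v,u)\ne p(v,w)$.
\end{proof}

\section{Encoding the shared edges}\label{sec:forest}

The next lemma is what removes the ceiling from the exponent. Its proof uses heavy and light edges in the sense of Sleator and Tarjan~\cite{ST}, and a finite-field analogue of Dirichlet's simultaneous approximation argument.

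\begin{lemma}\label{lem:forest}
Fix a real $D\ge0$ and integers $d\ge D$ and $b\ge1$. Let $T$ be a rooted forest with integers $j_v\ge0$ and shares $\sigma(e,v)\in(0,1)$ satisfying \eqref{eq:shares}. Let $\gamma:E(T)\to\F_2^b$. Then each vertex $v$ can be given an index $i_v\in[2d+1]$ and a binary string $w_v$ with
\[
 |w_v|\le b(D-j_v)+15,
\]
so that $(w_u,i_u,w_v)$ determines $\gamma(uv)$ whenever $u$ is a child of $v$. The decoding rule depends only on $D$ and $b$.
\end{lemma}

\begin{proof}
Identify $\F_2^b$ with the field $\F=\F_{2^b}$ by a fixed linear isomorphism. For $0\le s\le b$, let $U_s$ be the span of the first $s$ coordinate vectors. An element of $U_s$ is written with $s$ bits.

\emph{Step 1: types and budgets.} Working up from the leaves, we declare some vertices \emph{active}. Let $\Act(v)$ be the set of active children of $v$, and define
\begin{equation}\label{eq:tau}
 m_v=1+\sum_{u\in\Act(v)}m_u,\qquad
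 \mu_v=\log_2(2m_v),\qquad
 \tau_v=D-j_v-\sum_{u\in\Act(v)}(1-\tau_u).
\end{equation}
The vertex $v$ is active if it is not a root and $b\tau_v+10\mu_v\le b$. Note that $\mu_v\ge1$.

Let $\sigma_v$ be the share of $v$ in the edge to its parent, with $\sigma_v=0$ for a root. By induction and \eqref{eq:shares},
\[
 \tau_v\ge D-j_v-\sum_{u\in\Act(v)}(1-\sigma_u)\ge\sigma_v\ge0 .
\]
Induction also shows that $\tau_v-m_vD$ is an integer. An active vertex has $\tau_v<1$. Hence
\begin{equation}\label{eq:frac}
 \text{for active $v$, the number $\tau_v$ is the fractional part of $m_vD$.}
\end{equation}

In each nonempty set $\Act(v)$, choose one vertex $u$ with $m_u$ maximum and call it \emph{heavy}. The other active vertices are \emph{light}. An inactive vertex that is not a root is \emph{closed}. So there are four types: root, closed, heavy and light. For active $v$, put
\[
 s_v=\begin{cases}
 \lceil b\tau_v+10\mu_v\rceil&\text{if $v$ is heavy,}\\
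 \lceil b\tau_v+8\mu_v\rceil&\text{if $v$ is light,}
 \end{cases}
 \qquad \ell_v=b-s_v .
\]
Then $1\le s_v\le b$ and $0\le\ell_v\le b-1$. Of the $b$ bits of the edge from $v$ to its parent, $v$ will pay for $s_v$ and the parent for $\ell_v$. By \eqref{eq:frac}, the numbers $s_v$ and $\ell_v$ of a light vertex are determined by $m_v$.

\emph{Step 2: closed and light children.} If $u$ is a closed child of $v$, put $z_u=\gamma(uv)$.

List the light children of $v$ in any order. Cut the list greedily into consecutive nonempty blocks $Q$, each as long as possible subject to
\[
 \ell(Q):=\sum_{u\in Q}\ell_u\le b-1 .
\]
Two consecutive blocks have total weight at least $b$. The total weight of all blocks is at most $b\sum_{u\in\Act(v)}(1-\tau_u)=b(D-j_v-\tau_v)\le bd$. So there are at most $2d+1$ blocks. For a light child $u$, let $i_u$ be the number of its block. For all vertices that are not light, let $i_u=1$.

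For a block $Q$, consider the $\F_2$-linear map
\[
 U_{\ell(Q)+1}\longrightarrow\prod_{u\in Q}\F/U_{s_u},\qquad
 y\longmapsto\bigl(\gamma(uv)\,y+U_{s_u}\bigr)_{u\in Q}.
\]
Its codomain has dimension $\ell(Q)$, so its kernel contains an element $y_Q\ne0$. For $u\in Q$, put $z_u=\gamma(uv)y_Q\in U_{s_u}$. Then
\begin{equation}\label{eq:light}
 \gamma(uv)=z_u/y_Q .
\end{equation}

\emph{Step 3: heavy children.} For a binary string $x$, let $\first_s(x)$ be its first $s$ bits, after padding with zeros on the right if necessary. Let $\last_s(x)$ be its last $s$ bits, after padding with zeros on the left if necessary.

We give each vertex $v$ two strings. The string $\alpha_v$ has length $s_v$ if $v$ is heavy, and is empty otherwise. The string $\beta_v$ has length $\ell_u$ if $v$ has a heavy child $u$, and is empty otherwise. For a heavy child $u$ of $v$, split $\gamma(uv)$ into its first $s_u$ bits $\gamma'_u$ and its last $\ell_u$ bits $\gamma''_u$, and set
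\[
 \alpha_u=\gamma'_u+\last_{s_u}(\alpha_v),\qquad
 \beta_v=\gamma''_u+\first_{\ell_u}(\beta_u),
\]
with bitwise addition modulo $2$. The first rule defines the strings $\alpha$ from the top down. The second defines the strings $\beta$ from the bottom up.

Let $\xi_v$ be the concatenation $\alpha_v\beta_v$. For a heavy child $u$ of $v$, the string $\first_b(\xi_u)$ is $\alpha_u$ followed by $\first_{\ell_u}(\beta_u)$. The string $\last_b(\xi_v)$ is $\last_{s_u}(\alpha_v)$ followed by $\beta_v$. Therefore
\begin{equation}\label{eq:heavy}
 \gamma(uv)=\first_b(\xi_u)+\last_b(\xi_v).
\end{equation}
This formula does not involve $s_u$, so $s_u$ need not be recorded.

\emph{Step 4: the strings $w_v$.} Let $\code(m)$ consist of $\lfloor\log_2m\rfloor$ zeros followed by the binary expansion of $m$. This is Elias's prefix-free code~\cite{El}, and $|\code(m_v)|\le2\mu_v-1$. The string $w_v$ is the concatenation of the following fields:
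\begin{enumerate}
\item[(i)] two bits giving the type of $v$;
\item[(ii)] $\code(m_v)$, if $v$ is light;
\item[(iii)] for each light child $u$ in order, a $1$ followed by $\code(m_u)$, and then one final $0$;
\item[(iv)] for each block $Q$ in order, $y_Q$ written with $\ell(Q)+1$ bits;
\item[(v)] $z_v$, written with $s_v$ bits if $v$ is light and with $b$ bits if $v$ is closed (omitted for the other types);
\item[(vi)] $\xi_v$.
\end{enumerate}
The string can be parsed from left to right knowing only $D$ and $b$. Fields (i)--(iii) are self-delimiting. By \eqref{eq:frac}, they determine the blocks and the lengths of all entries of (iv) and (v). Field (vi) is the rest of the string.

To decode $\gamma(uv)$, read the type of the child $u$. If it is closed, return $z_u$. If it is light, use \eqref{eq:light} with block number $i_u$ of $w_v$. If it is heavy, use \eqref{eq:heavy}.

\emph{Step 5: the length of $w_v$.} The type and the final $0$ in (iii) take $3$ bits. Fields (ii) and (v) and the string $\alpha_v$ together take at most
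\[
 b\tau_v+10\mu_v+1
\]
bits. Indeed, they take no bits for a root, $b<b\tau_v+10\mu_v$ bits for a closed vertex, $s_v$ bits for a heavy vertex, and at most $2\mu_v-1+s_v$ bits for a light vertex.

We charge the other bits to the active children. A heavy child $h$ accounts for
\[
 |\beta_v|=\ell_h\le b(1-\tau_h)-10\mu_h
\]
bits. A light child $u$ accounts for at most $2\mu_u$ bits in (iii) and at most $\ell_u+1$ bits in (iv). These total at most
\[
 b(1-\tau_u)-6\mu_u+1\le b(1-\tau_u)-5 .
\]

Let $t=|\Act(v)|$. If $t=0$, then $\mu_v=1$ and $|w_v|\le b(D-j_v)+14$. If $t\ge1$, then $m_v\le(t+1)m_h$. Summing the contributions and using \eqref{eq:tau} gives
\begin{align*}
 |w_v|&\le b(D-j_v)+4+10(\mu_v-\mu_h)-5(t-1)\\
      &\le b(D-j_v)+4+10\log_2(t+1)-5(t-1).
\end{align*}
The expression $10\log_2(t+1)-5(t-1)$ equals $10$ at $t=1$, is less than $11$ at $t=2$, and decreases for $t\ge2$. Hence $|w_v|\le b(D-j_v)+15$.
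\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rooting the two-colored forests of an acyclic $r$-coloring gives an orientation with in-degrees at most $r-1$. So every acyclically $r$-colorable graph has density less than $r$. We may therefore assume $D\le r$, and hence $d\le r$.

\emph{The group of colors.} If $k\le2d$, put $q=k$ and $b=0$. Otherwise choose $b\ge1$ with $d<k/2^b\le2d$, and put $q=\lceil k/2^b\rceil$. In both cases $2\le q\le2d$, and $K=q2^b$ satisfies $k\le K\le(1+1/d)k$. Thus
\begin{equation}\label{eq:round}
 K^D\le e\,k^D .
\end{equation}
Regard $[k]$ as a subset of $\Gamma=(\Z/q\Z)\times\F_2^b$. This group has $K$ elements and is a module over $\Z/2q\Z$.

Take $L_0$, $P$ and $\pi$ from Lemma~\ref{lem:ports}. Take the sets $\cA_j$ from Lemma~\ref{lem:linear} with $n=2q$ and $W=P$, so that $\nu=O(d^5\log^3(2d))$. All these objects depend only on $r$, $D$ and $k$.

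\emph{The labels.} Let $G\in\cF_{r,D}$, fix an acyclic coloring $\phi:V(G)\to[r]$, and let $c:E(G)\to[k]\subseteq\Gamma$. Apply Lemma~\ref{lem:split}, root the components of $T$, and put $G_0=G-E(T)$. Let $S_v$ consist of the in-neighbors of $v$ in $G_0$ and the parent of $v$ in $T$, if there is one. As noted after Lemma~\ref{lem:split}, $|S_v|\le d$.

Lemma~\ref{lem:ports} gives $\theta$ and a port assignment in which the members of $S_v$ have private ports at $v$. Lemma~\ref{lem:linear}, applied to $G_0$ with these ports, gives $A_v$ and $x_v$. Lemma~\ref{lem:forest}, applied to $T$ and the $\F_2^b$-component of $c$, gives $i_v$ and $w_v$. If $b=0$, we instead take $i_v=1$ and let $w_v$ be empty.

The label of $v$ consists of the following data. The entries that refer to the parent are $0$ when $v$ is a root.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
data & possibilities\\ \hline
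$\theta(v)$, which includes $\phi(v)$ & $O(d^3r^2)$\\
the port at $v$ of its parent & $O(d^4)$\\
the $\Z/q\Z$-component of the color of its parent edge & $O(d)$\\
$i_v$ & $O(d)$\\
$j_v\in\{0,\dots,\lfloor D\rfloor\}$ and $A_v\in\cA_{j_v}$ & $O(d^6\log^3(2d))$\\
$x_v$ and $w_v$, given $j_v$ & at most $2^{16}K^D$
\end{tabular}
\end{center}
For the last row, there are $K^{j_v}$ choices of $x_v$ and fewer than $2^{b(D-j_v)+16}\le2^{16}K^{D-j_v}$ choices of $w_v$. By \eqref{eq:round}, the number of possible labels is
\[
 O\bigl(d^{15}\log^3(2d)\,r^2k^D\bigr)=O(d^{16}r^2k^D),
\]
with an absolute implied constant.

\emph{Decoding.} Given the labels of adjacent vertices $u$ and $v$, compute $p(u,v)$ and $p(v,u)$ using $\pi$. The port of a parent is private. So $v$ is the parent of $u$ if and only if $p(u,v)$ is the port stored by $u$, and symmetrically. We thus learn whether $uv\in E(T)$ and, if so, which end is the child.

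If $uv\notin E(T)$, then \eqref{eq:linear} gives $c(uv)$. If $uv\in E(T)$, then the child stores the first component of $c(uv)$, and Lemma~\ref{lem:forest} gives the second (which is trivial if $b=0$). This rule does not depend on $G$ or $c$. Lemma~\ref{lem:labels} now gives the required targets, both edge-colored and mixed.

Finally, a class $\cF$ of acyclically $r$-colorable graphs is contained in $\cF_{r,D(\cF)}$. With the lower bound in \eqref{eq:GG}, this gives $\lambda_\cF(k)=\Theta(k^{D(\cF)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(a)]
The coloring with $\Delta^2+1$ colors used in part (b) is acyclic. So $\cB_\Delta\subseteq\cF_{\Delta^2+1,\,\Delta/2}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $t=\lfloor(r-d)/2\rfloor$. Since $r\ge2d\ge4$, we have $t\ge r/8$. We build a $k$-edge-colored graph with three kinds of vertices.
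\begin{itemize}
\item There are $d$ \emph{hubs} $v_1,\dots,v_d$.
\item There is a vertex for each \emph{triple} $(\mathbf c,i,a)\in[k]^d\times[t]\times[t]$. It is joined to each hub $v_l$ by an edge of color $\mathbf c_l$.
\item For each unordered pair of distinct triples with the same $\mathbf c$, there is a \emph{connector}. It is joined to one triple of the pair in color $1$ and to the other in color $2$.
\end{itemize}
Any two triples have a common neighbor to which they are joined in different colors. So every homomorphism is injective on the triples, and every target has at least $t^2k^d\ge r^2k^d/64$ vertices.

It remains to show that the underlying graph lies in $\cF_{r,d}$. Orient the edges from hubs to triples and from triples to connectors. All in-degrees are at most $d$, so the density is at most $d$.

Give the triple $(\mathbf c,i,a)$ the vertex color $i$. Give the connector of $(\mathbf c,i,a)$ and $(\mathbf c,i',a')$ the color $t+\min(a,a')$. Give the hub $v_l$ the color $2t+l$. This is a proper coloring with at most $2t+d\le r$ colors. A two-colored cycle cannot contain a hub, because the color of a hub is used only once. So it would alternate between triples of some color $i$, all with the same $\mathbf c$, and connectors of some color $t+a$. Each of its connectors would join $(\mathbf c,i,a)$ to a triple $(\mathbf c,i,a')$ with $a'>a$. The cycle would then lie in a subdivided star, which is impossible. Hence the coloring is acyclic.
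\end{proof}

\end{document}
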